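# Stochastic acceleration of a relativistic charge by vacuum radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time behavior of the energy of a relativistic test charge in a stationary, isotropic, Gaussian solution of the vacuum Maxwell equations with finite coherence length. The strength of the field is fixed and arbitrary, and the initial energy need not be large. The energy grows like $t^{1/4}$, and its rescaled fourth power converges to a squared Bessel process of dimension $3/2$. The diffusion constant is the sum of the induced Compton term given by perturbation theory and a second term, produced by waves almost parallel to the particle. The proof uses the field equations to remove the leading part of the force, and then constructs correctors in weighted spaces of Wick polynomials.

## 1. Introduction

A particle of unit mass and charge moves in an electromagnetic field according to

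$$\dot q=v(p)=\frac p\gamma,\qquad \dot p=E(t,q)+v\times B(t,q),\qquad \gamma=\sqrt{1+|p|^2}. \tag{1.1}$$

We take $E=-\partial_tA$ and $B=\operatorname{curl}A$, where

$$A(t,x)=\int_{S^2}\int_{\mathbb R}f(s+t-\omega\cdot x)\,\Pi_\omega\,\xi(s,\omega)\,ds\,d\omega . \tag{1.2}$$

Here $\xi$ is an $\mathbb R^3$-valued white noise on $\mathbb R\times S^2$, $d\omega$ is the area element, $\Pi_\omega$ is the projection onto $\omega^\perp$, and $f\in C_c^\infty((0,L))$ is real and nonzero. Thus $(E,B)$ is a smooth solution of the vacuum Maxwell equations. It describes unpolarized isotropic radiation with energy spectrum proportional to $k^2W(k)$, where

$$W(k)=\Big|\int e^{-iks}f(s)\,ds\Big|^2 .$$

The problem is to find the growth of the energy $\gamma(t)$ as $t\to\infty$.

The study of momentum diffusion in random radiation goes back to Einstein and Hopf [EH]. For a free charge the effect is called induced Compton heating. Lowest order perturbation theory describes it by a Fokker–Planck equation, see Zel'dovich [Z], Illarionov–Kompaneets [IK] and Sazonov–Sunyaev [SS]. The perturbative diffusion coefficient is of order $|p|^{-2}$ at high energy, which suggests $\gamma\sim t^{1/4}$.

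Most rigorous work on stochastic acceleration concerns the weak coupling limit, see Kesten–Papanicolaou [KP] and Komorowski–Ryzhik [KR]. At fixed coupling, Dolgopyat and Koralov [DK] obtained a scaling limit for a Newtonian particle with large initial velocity in a Poisson force field, in dimension at least four. For time dependent potentials, Aguer, De Bièvre, Lafitte and Parris [ADLP] derived growth exponents from a random walk approximation, which was then analyzed rigorously in [SD].

These works treat forces with short range correlations which produce diffusion at first order. The field (1.2) has neither property. Its correlations decay only like $|x|^{-1}$ along the light cone, and its first order diffusion coefficient is zero, since no wave is resonant with a particle slower than light. We know of no earlier rigorous result on the growth of $\gamma$ for a fixed $f$.

To state our result we need some constants. Set

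$$\kappa_0=8\pi\iint_{0<k'<k}W(k)W(k')\,k'\Big(1-\frac{k'}{3k}\Big)dk'dk,\qquad D_C=8\pi\iint_{0<k'<k}W(k)W(k')\frac{(k-k')^2}{k}\,dk'dk. \tag{1.3}$$

Let $\mu^2=1+\mathbb E|A|^2=1+8\pi\|f\|_{L^2}^2$, and let $U(y)=2y/(\mu^2+|y|^2)$ for $y\in\mathbb R^2$. Let $H(s,y)$ be the unique solution of the parabolic problem

$$\tfrac12(\mu^2+|y|^2)\,\partial_sH+\kappa_0\Delta H=\kappa_0f(s)\Delta U\quad (0<s<L),\qquad H(L,\cdot)=0, \tag{1.4}$$

with $(1+|y|)H\in L^\infty_sL^2_y$ and $\nabla H\in L^2_{s,y}$. Define

$$D_L=\kappa_0\int_0^L\!\!\int_{\mathbb R^2}f\nabla U:(f\nabla U-\nabla H)\,dy\,ds,\qquad D=D_C+D_L . \tag{1.5}$$

Both $D_C$ and $D_L$ are positive.

**Main Theorem.** *Let $q(0)=0$, and let $p(0)$ be independent of $\xi$ with an absolutely continuous law. As $\lambda\to\infty$, the process $(\lambda^{-1}\gamma(\lambda t)^4)_{t\ge0}$ converges in law in $C([0,\infty))$ to the solution of*

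$$dY=12D\,dt+\sqrt{32DY}\,d\mathsf B,\qquad Y_0=0,$$

*where $\mathsf B$ is a Brownian motion. Thus $Y/8D$ is a squared Bessel process of dimension $3/2$, and $t^{-1/4}\gamma(t)$ has a limit law with density proportional to $x^2e^{-x^4/16D}$ on $x>0$.*

*If the density of $p(0)$ is bounded and compactly supported, then for every $k>0$*

$$\mathbb E\,\gamma(t)^k\sim\frac{\Gamma(\frac{k+3}4)}{\Gamma(\frac34)}\,(16Dt)^{k/4}.$$

**Remark 1.1.** The constant $D_C$ is quartic in $f$ and is what lowest order perturbation theory gives. The theorem confirms the perturbative exponent but corrects the constant. The reason is the following. A wave making an angle $1/\gamma$ with the velocity acts coherently for a time $\gamma^2$. During that time the other waves deflect the particle by the same angle $1/\gamma$, so the energy lent by the wave is not fully returned. The same balance underlies the Landau–Pomeranchuk–Migdal effect, and (1.4) is an equation of the type used by Migdal [M].

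**Remark 1.2.** The charge is a test particle, so radiation reaction is not included. All laws are averaged over $\xi$ and $p(0)$. Since the limit process returns to zero, the behavior at low energy has to be controlled even when the initial energy is large.

The proof rests on three observations. First, the phases $t-\omega\cdot q(t)$ increase along every trajectory, so that $\xi$ is revealed to the particle in a causal order. This is the translation representation of Lax and Phillips, used for heat baths by Jakšić and Pillet [JP].

Second, because $A$ solves the wave equation, the Lorentz force is a total derivative along any timelike line. It can be removed by a change of momentum, in the manner of the oscillation center transformations of plasma physics [De]. The price is the small divisor $1-\omega\cdot v$.

Third, in suitable weighted spaces only one of the remaining terms is not perturbative, and its effect is a diffusion of the direction of motion. We include this diffusion in the operator to be inverted. The device is related to Dupree's resonance broadening [Du] and to the replacement lemma of [CGT]. Our general framework is the perturbed test function method for the environment seen from the particle, see [PSV] and [KLO].

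## 2. Reduction to a martingale problem

We list the steps which lead to the Main Theorem. The three results stated here are proved in section 8.

- *The initial law.* By approximation in total variation we may assume that the density $\rho$ of $p(0)$ is bounded and compactly supported.

- *The environment seen from the particle.* Set $\tau_{t,x}\xi(s,\omega)=\xi(s-t+\omega\cdot x,\omega)$. These maps preserve the law of $\xi$, and $A(t,x;\xi)=A(0,0;\tau_{t,x}\xi)$. Solutions of (1.1) are global because $|\dot q|<1$. They define the flow $\Phi_t(p(0),\xi)=z_t=(p(t),\tau_{t,q(t)}\xi)$.

- *The measure and the filtration.* Let $\mathfrak m$ be the product of Lebesgue measure in $p$ with the law of $\xi$, so that $z_0$ has law $\rho\,\mathfrak m$. Let $\mathcal F$ be generated by $p$ and $\xi|_{s>0}$, and set $\mathcal F_t=\Phi_t^{-1}\mathcal F$.

**Lemma 2.1.** *The flow preserves $\mathfrak m$, and $\mathcal F_t$ is a filtration. Let $F$ be absolutely continuous along almost every orbit, with derivative $\dot F$. If $\mathbb E|F(z_t)|+\mathbb E|\dot F(z_t)|$ is locally bounded, then*

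$$\mathbb E[F|\mathcal F](z_t)-\int_0^t\mathbb E[\dot F|\mathcal F](z_{t'})\,dt',\qquad t\ge0,$$

*is a martingale.*

- *Negligible functions.* We call $e(p,\xi)$ negligible if $e\in L^k(\mathfrak m)$ for all $1\le k<\infty$. The moments of $e(z_t)$ are then bounded uniformly in $t$. We write $F\simeq c|p|^d$ if for every $\epsilon>0$ there is a negligible $e$ such that $\big|F-c|p|^d\big|\le\epsilon|p|^d+e$.

- *Absence of trapping.* All that we need to know about low energies is the following.

**Theorem 2.2.** *The only $\Phi_t$-invariant element of $L^2(\mathfrak m)$ is zero.*

By the mean ergodic theorem, every negligible $e$ therefore satisfies

$$\frac1\lambda\int_0^\lambda|e(z_t)|\,dt\to0\quad\text{in mean square.} \tag{2.1}$$

- *Martingales at high energy.* Sections 3–7 contain the analysis behind the next statement.

**Theorem 2.3 (Martingale Theorem).** *For each integer $j\ge1$ there are $\mathcal F$-measurable functions*

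$$\mathcal G_j\simeq|p|^{4j},\qquad \mathcal H_j\simeq4j(4j-1)D\,|p|^{4j-4},$$

*such that $\mathcal G_j(z_t)-\int_0^t\mathcal H_j(z_{t'})\,dt'$ is a martingale.*

**Proof of the Main Theorem.** Taking expectations in Theorem 2.3 gives, by induction, $\mathbb E|p(t)|^{4j}\lesssim(1+t)^j$. Hence all moments of $Y^\lambda_t=\lambda^{-1}|p(\lambda t)|^4$ are locally bounded in $t$, uniformly in $\lambda\ge1$. By (2.1), the process

$$(Y^\lambda_t)^j-4j(4j-1)D\int_0^t(Y^\lambda_{t'})^{j-1}dt' \tag{2.2}$$

differs from a martingale by a term which tends to zero in mean square for each $t$. With $Y$ in place of $Y^\lambda$, it is exactly a martingale.

Induction on the number of times, and then on the exponent at the last time, shows that all joint moments of $Y^\lambda$ converge to those of $Y$. The marginals of $Y$ are Gamma laws, so these moments determine the distributions. This proves finite dimensional convergence and the statement about moments.

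Next, let $M^\lambda_t$ be the martingale with $j=1$, evaluated at $\lfloor\lambda t\rfloor$ and divided by $\lambda$. It is bounded in mean square, and its finite dimensional distributions converge to those of $Y_t-12Dt$. We apply a theorem of Aldous [A]: martingales which are uniformly integrable at each time, and converge in finite dimensional distributions to a continuous martingale, converge in the Skorokhod topology.

For negligible $e$, the variable $\max_{i\le\lambda T}|e(z_i)|$ has $L^2$ norm $O(\lambda^{1/2})$. Together with (2.1) this gives, for every $\epsilon>0$ and with $t$ ranging over $\lambda^{-1}\mathbb Z\cap[0,T]$,

$$\max_t|Y_t^\lambda-12Dt-M_t^\lambda|\le\epsilon\max_tY^\lambda_t+\epsilon T+o(1)$$

in probability. Hence $\max_tY_t^\lambda$ is tight and the left side tends to zero. Between consecutive integer times $\gamma$ changes by at most $\sup_{|t|,|x|\le\lambda T+1}|E|$. This is $O(\lambda^\epsilon)$ in probability, by stationarity and the Sobolev inequality. ∎

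## 3. Weighted polynomials and the Corrector Theorem

Let $P\in\mathbb R^3$, $r=|P|$ and $n=P/r$. We work in a region $r\ge r_0\ge1$, and enlarge $r_0$ when needed. Implicit constants may depend on $f$ and on the arbitrarily small exponent $\epsilon>0$. For a vector $X$ we write $X^\perp=\Pi_nX$ and $X^r=n\cdot X$. Set

$$V=\beta n=\frac P{\sqrt{\mu^2+r^2}},\qquad\theta(\omega)^2=1-\omega\cdot V=1-\beta+\frac\beta2|\omega-n|^2 .$$

Then $\theta\approx r^{-1}+|\omega-n|$ and $\int\theta^{-2}d\omega\lesssim\log 2r$.

We use the vector fields $R=r\partial_r$ and $\Omega_i=r^{-1}(P\times\partial_P)_i$. The gradient and Laplacian on the sphere of radius $r$ are $\partial^\perp=-n\times\Omega$ and $\Delta^\perp=\sum\Omega_i^2$. For every nonempty product $\Lambda$ of $R$ and the $\Omega_i$,

$$|\Pi_\omega n|+|\Pi_n\omega|\lesssim\theta,\qquad|\Lambda n|+|\Lambda V|\lesssim r^{-1},\qquad|\Lambda\theta^2|\lesssim r^{-1}\theta. \tag{3.1}$$

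**Definition 3.1.** A *polynomial* is a finite sum $F=\sum_kI_k(F_k)$ of multiple Wiener–Itô integrals of $\xi|_{s>0}$. The symmetric kernels $F_k(P;s_1,\omega_1,\dots,s_k,\omega_k)$ are required to be smooth up to $s_j=0$ and to vanish when some $s_j\ge L$. We call the pairs $(s_j,\omega_j)$ the *legs* of $F_k$, and set

$$\theta_j=\theta(\omega_j),\qquad\Theta^2=r^{-2}+\theta_1^2+\dots+\theta_k^2 .$$

We write $F\in S^m_\sigma$ if, for all $k$, all $\epsilon>0$ and all products $\Lambda$ of $R,\Omega_i,\partial_{s_j}$,

$$\|\Theta^\sigma\Lambda F_k(P)\|_{L^2}\lesssim r^{m+\epsilon}.$$

We write $F=O_k(\varpi)$ if $F=I_k(F_k)$ and $|\Lambda F_k|\lesssim\varpi$ pointwise for all such $\Lambda$. We abbreviate

$$S^m=S^m_0,\qquad\mathcal E^m=S^m_{-1/2},\qquad\mathcal U^m=S^m_{3/2}.$$

The notation $F\equiv G$ means $F-G\in\mathcal E^{-2}$. Elements of $S^{-1}_1$ are called *slow*. A scalar polynomial is *isotropic* if it is invariant under the simultaneous action of $O(3)$ on $P$ and $\xi$.

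We use two standard facts [J]. All $L^k$ norms, $k<\infty$, are equivalent on polynomials of bounded degree. Moreover

$$I_k(F)I_l(G)=\sum_i i!\binom ki\binom li I_{k+l-2i}(F\otimes_iG), \tag{3.2}$$

where $\otimes_i$ contracts $i$ pairs of legs.

For a function $\varpi(P,\omega)$, let $d_\varpi$ act on kernels as $\sum_j\varpi(\omega_j)\partial_{s_j}$. We define

$$\partial_t=d_1,\qquad\nabla=-d_\omega,\qquad\mathcal L_0=\partial_t+V\cdot\nabla=d_{\theta^2}.$$

Clearly $\mathbb E\,d_\varpi F=0$. Integration by parts in the contracted legs of (3.2) gives

$$d_\varpi(FG)=F\,d_\varpi G+G\,d_\varpi F+\Gamma_\varpi(F,G),\qquad\Gamma_\varpi(F,G)=\int\varpi\,\mathrm{tr}_\omega F\cdot\mathrm{tr}_\omega G\,d\omega, \tag{3.3}$$

where $\mathrm{tr}_\omega I_k(F_k)=kI_{k-1}(F_k(0,\omega,\cdot))$. If the kernels of $F$ vanish near $s_j=0$, then $\Gamma_\varpi(F,G)=0$. In that case $\partial_tF$ and $\nabla F$ are the derivatives of $F(P,\tau_{t,x}\xi)$ at $(t,x)=0$.

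**Lemma 3.2.** *Let $\sigma\ge0$.*

1. *For every real $\sigma'$, $S^m_{\sigma'}\subset S^m_{\sigma'+\sigma}$ and $S^m_{\sigma'}\subset S^{m+\sigma}_{\sigma'-\sigma}$.*
2. *If $F\in S^m_{-\sigma}$ and $G\in S^{m'}_\sigma$, then $FG\in S^{m+m'+\sigma}_{-\sigma}$ and $\mathbb E[FG]\in S^{m+m'}$. In particular, multiplication by a slow polynomial preserves $S^m$, $\mathcal E^m$ and $S^m_{-1}$.*
3. *The operators $\nabla,\partial^\perp,R$ preserve each class. The operators $\nabla^\perp$ and $\mathcal L_0$ map $S^m_{\sigma'}$ to $S^m_{\sigma'-1}$ and $S^m_{\sigma'-2}$ respectively.*
4. *If $F\in S^m$, $G\in S^{m'}_\sigma$ and $|\Lambda\varpi|\lesssim\theta^\sigma$ for all $\Lambda$, then $\Gamma_\varpi(F,G)\in S^{m+m'}$.*

**Proof.** Part 1 follows from $r^{-1}\le\Theta\lesssim1$, and part 3 from (3.1).

In any term of (3.2), each leg of $F$ either survives or is contracted with a leg of $G$. Hence

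$$\Theta_F\le\Theta_{FG}+\Theta_G\le2r\,\Theta_{FG}\Theta_G .$$

The product estimate follows by the Cauchy–Schwarz inequality. In $\mathbb E[FG]$ all legs are contracted, so $\Theta_F=\Theta_G$ and nothing is lost.

Part 4 follows from the Cauchy–Schwarz inequality in $\omega$ and the trace inequality in $s$. ∎

**Lemma 3.3.** *We have $O_1(\theta^{-1})\subset S^0$ and $O_1(\theta^{-2})\subset S^0_1$. The class $S^0_{-1}$ contains all polynomials of the forms*

$$O_1(1),\qquad O_2(1),\qquad O_2(1)\,O_1(\theta^{-1}),\qquad O_1(1)\,O_2(\Theta^{-1}),$$

*as well as $F-\mathbb EF$ for $F=O_2(1)\,O_2(\Theta^{-1})$.*

**Proof.** The first statement follows from $\int\theta^{-2}d\omega\lesssim\log2r$. For the others, expand by (3.2). Every nonconstant term has a leg $i$ such that its kernel is bounded by $C\prod_{j\ne i}\theta_j^{-1}$. Indeed, one may take any surviving leg of the factor $O(1)$. Such a leg exists except in the contracted term of $O_1(1)O_2(\Theta^{-1})$, whose kernel is bounded because $\int\theta^{-1}d\omega\lesssim1$. Now use $\Theta^{-1}\le\theta_i^{-1}$. ∎

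### The change of momentum

Define

$$a(P)=-\iint f(s)\Big(\Pi_\omega\xi+\frac{V\cdot\Pi_\omega\xi}{\theta^2}\,\omega\Big)ds\,d\omega .$$

Since $E+V\times B=-(\partial_t+V\cdot\nabla)A+\nabla(V\cdot A)$, we have

$$\mathcal L_0a=E+V\times B,\qquad\operatorname{curl}a=-B .$$

Substitute $p=P+a(P)$ in (1.1), with $a$ evaluated on $\tau_{t,q}\xi$, and put $M=\partial_Pa$. We obtain the exact equation

$$(I+M)\dot P=-\sum_jw^{\rm ex}_j\nabla a_j,\qquad w^{\rm ex}=v(P+a)-V. \tag{3.4}$$

Let $\alpha=a^r$ and $b=a^\perp$. The kernel of $\alpha$ is $-f\,\Pi_\omega n/\theta^2$. By (3.1),

$$b=O_1(1),\qquad\alpha=O_1(\theta^{-1}),\qquad\partial^\perp\alpha=O_1(r^{-1}\theta^{-2}).$$

In particular $\partial^\perp\alpha$ is slow.

The tangential derivatives of $\Pi_\omega V/\theta^2$ are $O(r^{-1}\theta^{-2})$. Its radial derivative is $\beta'\,\Pi_\omega n/\theta^4=O(r^{-3}\theta^{-3})$. Hence $\Pi_nM$ and $Mn$ are $O_1(r^{-1}\theta^{-1})$. Also $n\cdot\partial_i^\perp a=\partial_i^\perp\alpha-b_i/r$. Therefore

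$$M=N+M',\qquad N=n\otimes\partial^\perp\alpha,\qquad M'=O_1(r^{-1}\theta^{-1}). \tag{3.5}$$

The matrix $N$ is not small, but $N^2=0$. With $K=(I-N)M'\in S^{-1}$ we have

$$I+M=(I+N)(I+K),\qquad J:=\det(I+M)=\det(I+K).$$

Let $w$ be the Taylor polynomial of $w^{\rm ex}$ of degree four in $a$, and set

$$X=-\sum_{l=0}^4(-K)^l(I-N)\sum_jw_j\nabla a_j .$$

For fixed $P$, the event $\mathcal R=\{|a|\le r/2,\ |K|\le1/10\}$ fails with probability $O(r^{-l})$ for every $l$. On $\mathcal R$, let $X^{\rm ex}$ be the solution $\dot P$ of (3.4). Taylor's formula and the Neumann series give, for all $k<\infty$,

$$\big\|1_{\mathcal R}\,(w^{\rm ex}-w,\ X^{\rm ex}-X)\big\|_{L^k}\lesssim r^{-5+\epsilon}. \tag{3.6}$$

The same bound holds on $\mathcal R$ for the first derivatives of these differences in $t,x,P$.

The generator of the motion is thus approximated by the following operator on polynomials:

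$$\mathcal L=\mathcal L_0+w\cdot\nabla+X\cdot\partial_P .$$

It preserves isotropy. The main analytic result of the paper is this.

**Theorem 3.4 (Corrector Theorem).** *For every $d\ge4$ there are deterministic radial functions $\varphi\in S^d$ and $c$, and a polynomial $u\in S^{d-1}$, such that*

$$\mathcal L(\varphi+u)-c\in S^{d-5},\qquad\varphi(r)\sim r^d,\qquad c(r)\sim d(d-1)D\,r^{d-4}.$$

## 4. The Expansion Theorem and other tools

The leading part of $X$ involves the ponderomotive force

$$Z=-\frac1{2r}\nabla|b|^2,\qquad Z=O_2(r^{-1}),\qquad Z^\perp=O_2(r^{-1}\Theta).$$

**Theorem 4.1 (Expansion Theorem).** *The polynomials $w$, $X$ and $JX$ belong to $S^{-1}_{-1}$. Moreover $w-b/r\in S^{-2}$, and*

$$w^r\equiv0,\qquad X^\perp\equiv Z^\perp,\qquad JX^r\equiv X^r\equiv Z^r-Z^\perp\cdot\partial^\perp\alpha .$$

**Proof.** Expanding $v(P+a)-V$ gives

$$w=\frac br-\frac{\alpha b}{r^2}-\frac{|b|^2-\mathbb E|A|^2}{2r^2}\,n\quad\text{mod }S^{-3}.$$

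For $e\perp\omega$, the vector $\tilde e=e+\theta^{-2}(V\cdot e)\omega$ satisfies $n\cdot\tilde e=\theta^{-2}\,n\cdot e$. It follows that

$$|\Pi_n\tilde e|^2=|e|^2-(1-\beta^2)(n\cdot\tilde e)^2. \tag{4.1}$$

Hence $\mathbb E|b|^2-\mathbb E|A|^2=-(1-\beta^2)\,\mathbb E\alpha^2\in S^{-2}$. This is the reason for our choice of $\mu$. Consequently $w^r=O_2(r^{-2})$ mod $S^{-3}$, and the statements on $w$ follow from Lemma 3.3.

The same lemma gives

$$-\sum_jw_j\nabla a_j\equiv Z-r^{-1}\alpha Z-w^r\nabla\alpha\equiv Z .$$

It also shows that the product of an entry of $M'$ with a component of $Z$ lies in $\mathcal E^{-2}$. This remains true after multiplication by entries of $N$, which are slow. All other terms containing $K$ lie in $S^{-3}$. Thus $X\equiv(I-N)Z$.

Since $J-1-\operatorname{tr}K\in S^{-2}$, the same reasoning gives $JX\equiv X$. Finally, $(I-N)Z$ belongs to $S^{-1}_{-1}$, and $\mathcal E^{-2}\subset S^{-1}_{-1}$. ∎

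We next solve $\mathcal L_0\chi=-Z$ by setting $\chi=I_2(\chi_2)$, where

$$\chi_2(s_1,s_2)=\int_0^\infty Z_2(s_1+t\theta_1^2,\ s_2+t\theta_2^2)\,dt .$$

Only times $t\lesssim\Theta^{-2}$ contribute. By (3.1), a derivative $\Omega_i$ gains a factor $(r\theta_j)^{-1}$ for one of the two legs. Hence

$$\chi=O_2(r^{-1}\Theta^{-2}),\qquad\chi^\perp,\ \nabla^\perp\chi=O_2(r^{-1}\Theta^{-1}),\qquad\partial^\perp\chi=O_2\big(r^{-2}\Theta^{-2}(\theta_1^{-1}+\theta_2^{-1})\big). \tag{4.2}$$

In particular $\chi\in S^{-1}$ and $\partial^\perp\chi\in S^{-2}_1$. The same bounds hold for $\chi^\perp$ and $\chi^r$.

By $O(3)$ symmetry there are radial functions $\kappa,\kappa_\parallel\in S^{-2}$ such that

$$\mathbb E[\chi^\perp\otimes Z^\perp]=\kappa\,\Pi_n,\qquad\mathbb E[\chi^rZ^r]=\kappa_\parallel .$$

**Lemma 4.2.** *We have $\mathcal L\chi^\perp\equiv-Z^\perp$, $\ \mathcal L\chi^r\equiv-Z^r$ and $\chi^\perp\otimes Z^\perp\equiv\kappa\,\Pi_n$.*

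**Proof.** The last statement follows from Lemma 3.3. Let $F$ be $\chi^r$ or a component of $\chi^\perp$. Modulo $S^{-3}$,

$$(\mathcal L-\mathcal L_0)F=r^{-1}b\cdot\nabla^\perp F+X^\perp\cdot\partial^\perp F .$$

The first term is in $S^{-2}_{-1}$ by (4.2) and Lemma 3.3. The second is in $S^{-1}_{-1}\cdot S^{-2}_1\subset S^{-2}_{-1}$. ∎

**Lemma 4.3.** *As $r\to\infty$, $r^2\kappa\to\kappa_0$ and $r^2\kappa_\parallel\to D_C$.*

**Proof.** Fix $n$. The integrand defining $r^2\,\mathbb E[\chi\otimes Z]$ is bounded by $C|\omega_1-n|^{-1}|\omega_2-n|^{-1}$, so we may pass to the limit under the integral.

For $\omega\ne n$, the map $e\mapsto\Pi_n\tilde e$ in (4.1) converges to an isometry from $\omega^\perp$ onto $n^\perp$. The space-time covariance of $b$ therefore becomes $C(t,x)\Pi_n$, where

$$C(t,x)=\frac1{2\pi}\iint W(k)e^{ik(t-\omega\cdot x)}dk\,d\omega .$$

The covariance of $|b|^2$ becomes $4C^2$. Write $\vartheta=1-\omega\cdot n$ and $\vartheta'=1-\omega'\cdot n$. Fourier inversion at fixed $\omega,\omega'$ gives

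$$r^2\,\mathbb E[\chi\otimes Z]\to-\int_0^\infty(\nabla^2C^2)(t,tn)\,dt=\frac1{2\pi}\int_{k,k'>0}W(k)W(k')\,\delta(k\vartheta-k'\vartheta')\,(k\omega-k'\omega')^{\otimes2}\,d\omega\,d\omega'dk\,dk'.$$

By symmetry we may restrict to $k'<k$ and double the result. On the support of the delta function put $z=k\vartheta=k'\vartheta'\in[0,2k']$. After averaging over both azimuths, the angular measure becomes $4\pi^2dz/(kk')$.

The squared radial component of $k\omega-k'\omega'$ is $(k-k')^2$. The azimuthal average of half its squared transverse part is $z(k+k')-z^2$. Integration in $z$ gives (1.3). ∎

We take $r_0$ so large that $\kappa\approx r^{-2}$. The next theorem removes any error term, up to a deterministic one.

**Theorem 4.4 (Parametrix Theorem).** *Let $F\in\mathcal E^m$ be isotropic and let $l>0$. There are an isotropic $u\in S_1^{m+1/2}$ and a deterministic radial function $c$ such that $\mathcal Lu+F-c\in\mathcal E^{m-l}$.*

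## 5. Proof of the Parametrix Theorem

The operator to be inverted is $\mathcal M=\mathcal L_0+\kappa\Delta^\perp$. Its two terms have the same size when $\Theta\approx r^{-1}$.

**Lemma 5.1.** *If $F\in\mathcal E^m$ is isotropic and $\mathbb EF=0$, there is an isotropic $u\in\mathcal U^m$ with $\mathcal Mu=-F$.*

**Proof.** We treat each kernel separately. Let $P_t$ be the Brownian motion on the sphere of radius $r$ with generator $\kappa\Delta^\perp$, started at $P$. Define $u_k$ as the Brownian average of

$$\int_0^\infty F_k\Big(P_t;\ \Big(s_j+\int_0^t\theta^2(P_{t'},\omega_j)\,dt',\ \omega_j\Big)_{j\le k}\Big)dt .$$

Only times $t\lesssim r^2$ contribute. We can write $P_t=\mathsf R_{\kappa t/r^2}P$, with $\mathsf R$ a Brownian motion on $SO(3)$. After rescaling $t$, this shows that $u_k$ is smooth in all variables. It vanishes if some $s_j\ge L$, it inherits the symmetries of $F_k$, and it solves $\mathcal Mu_k=-F_k$.

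Multiply this equation by $-\varrho u_k$, where $\varrho=\Theta\exp(C_1\sum s_j)$. Integrate over the legs and over the sphere $|P|=r$. The boundary terms at $s_j=0$ are nonnegative, so

$$\frac{C_1}2\int\varrho\sum_j\theta_j^2\,|u_k|^2-\frac\kappa2\int(\Delta^\perp\varrho)\,|u_k|^2\le\int\varrho\,|u_k||F_k| .$$

We have $|\Delta^\perp\varrho|\lesssim\varrho$ and $\kappa\lesssim\Theta^2\lesssim\sum\theta_j^2$. Taking $C_1$ large gives, in these integrated norms,

$$\|\Theta^{3/2}u_k\|\lesssim\|\Theta^{-1/2}\mathcal Mu_k\|. \tag{5.1}$$

This estimate uses no symmetry, so it also applies to derivatives of $u_k$. The fields $\partial_{s_j}$ commute with $\mathcal M$. The commutator $[\Omega_i,\mathcal M]$ is a combination of the $\partial_{s_j}$, and $[R,\mathcal M]$ is a combination of the $\partial_{s_j}$ and $\Omega_i^2$. The coefficients and all their derivatives are $O(r^\epsilon\Theta^2)$.

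Give $\partial_{s_j},\Omega_i,R$ the weights $1,2,5$. Induction on the weight of $\Lambda$ then bounds $\|\Theta^{3/2}\Lambda u_k\|$ by $r^{m+\epsilon}$, in mean square over the sphere. By isotropy, the sum of the squared norms over the indices of the $\Omega_i$ is independent of $n$. So the bound holds at every $P$. ∎

**Lemma 5.2.** *If $u\in\mathcal U^m$, then $\mathcal Lu-\mathcal L_0u-Z^\perp\cdot\partial^\perp u\in\mathcal E^{m-1/2}$.*

**Proof.** The expression equals

$$w^\perp\cdot\nabla^\perp u+w^r\,n\cdot\nabla u+(X^\perp-Z^\perp)\cdot\partial^\perp u+r^{-1}X^r\,Ru .$$

The first term is in $\mathcal E^{-1}\cdot S^m_{1/2}$. The others are in $\mathcal E^{-2}\cdot S^{m+1}_{1/2}$. Apply Lemma 3.2. ∎

The term $Z^\perp\cdot\partial^\perp u$ is not perturbative. The following lemma exchanges it for a diffusion.

**Lemma 5.3.** *For a vector valued polynomial $G$ set*

$$\mathrm{Err}(G)=\mathcal L(\chi^\perp\cdot G)+Z^\perp\cdot G-\kappa\,\partial^\perp\!\cdot G .$$

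*If $G\in\mathcal U^m$, then $\mathrm{Err}(G)\in\mathcal E^{m-1/2}$. Moreover $\mathrm{Err}(\partial^\perp\alpha)\equiv0$.*

**Proof.** Assume at first only that $G\in S^l_1$, so that $G\in S^{l+1/2}_{1/2}\cap S^{l+1}$. By (3.3), with summation over repeated indices, $\mathrm{Err}(G)=T_1+T_2+T_3$, where

$$\begin{aligned}
T_1&=(\mathcal L\chi^\perp+Z^\perp)\cdot G+\big(\chi_i^\perp Z_j^\perp-\kappa(\Pi_n)_{ij}\big)\partial_j^\perp G_i,\\
T_2&=\chi_i^\perp\big(w\cdot\nabla+(X^\perp-Z^\perp)\cdot\partial^\perp+X^r\partial_r\big)G_i-w\cdot\Gamma_\omega(\chi_i^\perp,G_i),\\
T_3&=\chi^\perp\cdot\mathcal L_0G+\Gamma_{\theta^2}(\chi_i^\perp,G_i).
\end{aligned}$$

By Lemma 4.2, $T_1\in\mathcal E^{-2}\cdot S^{l+1/2}_{1/2}\subset\mathcal E^{l-1}$.

In $T_2$, the component $w^\perp\in S^{-1}$ multiplies $\chi^\perp\nabla^\perp G$ or $\Gamma_{\Pi_n\omega}(\chi^\perp,G)$, both of which lie in $S^{l-1}$. The other coefficients $w^r$, $X^\perp-Z^\perp$ and $X^r/r$ lie in $S^{-2}$ and multiply elements of $S^l$. Thus $T_2\in S^{l-2}\subset\mathcal E^{l-1}$.

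If $G\in\mathcal U^m$, take $l=m+\frac12$. Parts 3 and 4 of Lemma 3.2 give $T_3\in S^{m-1}\subset\mathcal E^{m-1/2}$.

If $G=\partial^\perp\alpha$, take $l=-1$. Then $\mathcal L_0G=O_1(r^{-1})$ and $\Gamma_{\theta^2}(\chi^\perp,G)=O_1(r^{-2})$. Hence $T_3\in S^{-2}_{-1}$ by (4.2) and Lemma 3.3. ∎

We can now prove Theorem 4.4. Solve $\mathcal Mu_0=-(F-\mathbb EF)$ by Lemma 5.1, and set

$$u_1=u_0+\chi^\perp\cdot\partial^\perp u_0 .$$

Since $u_0\in\mathcal U^m\subset S_1^{m+1/2}\cap S^{m+3/2}$, we have $u_1\in S_1^{m+1/2}$. By Lemmas 5.2 and 5.3, $\mathcal Lu_1-\mathcal Mu_0\in\mathcal E^{m-1/2}$. Thus

$$\mathcal Lu_1+F-\mathbb EF\in\mathcal E^{m-1/2}.$$

The new error is isotropic, and finitely many repetitions prove the theorem. ∎

## 6. The diffusion constant

We have $\kappa\Delta^\perp\alpha\in S^{-3}_1\subset\mathcal E^{-3/2}$. Lemma 5.1 provides a polynomial $h\in\mathcal U^{-3/2}$, linear in $\xi$, with

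$$\mathcal Mh=\kappa\Delta^\perp\alpha. \tag{6.1}$$

In particular $h$ is slow. Set

$$g=\alpha-h,\qquad\nu(r)=\kappa_\parallel+\kappa\,\mathbb E[\partial^\perp\alpha\cdot\partial^\perp g]\in S^{-2}.$$

**Proposition 6.1.** *We have $r^2\nu(r)\to D$ as $r\to\infty$, and $D_L>0$.*

**Proof.** Fix $\omega$ and regard the kernels as functions of $s$ and of $P$ on the sphere of radius $r$. Write $\alpha_1=-rfU_r$ and $h_1=-rH_r$, where $U_r=\Pi_\omega n/(r\theta^2)$. By isotropy, integration in $\omega$ equals $r^{-2}$ times integration over this sphere. Therefore

$$\mathbb E[\partial^\perp\alpha\cdot\partial^\perp g]=\int_0^L\!\!\int_{|P|=r}f\,\partial^\perp U_r:(f\,\partial^\perp U_r-\partial^\perp H_r). \tag{6.2}$$

Equation (6.1) becomes

$$r^2\theta^2\partial_sH_r+r^2\kappa\Delta^\perp H_r=r^2\kappa f\Delta^\perp U_r,\qquad H_r|_{s=L}=0 .$$

Its energy identity is

$$\frac12\int r^2\theta^2|H_r(s)|^2+r^2\kappa\int_s^L\!\!\int|\partial^\perp H_r|^2=r^2\kappa\int_s^L\!\!\int f\,\partial^\perp U_r:\partial^\perp H_r. \tag{6.3}$$

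Use normal coordinates $y$ centered at $r\omega$. On compact sets the metric converges smoothly to the Euclidean one, $r^2\theta^2\to\frac12(\mu^2+|y|^2)$, and $U_r\to U$. On the whole sphere, $|\partial^\perp U_r|\lesssim(1+|y|^2)^{-1}$.

Hence the left side of (6.3) is bounded. Every weak limit of $H_r$ solves (1.4) in its uniqueness class, and so equals $H$. The bound on $\partial^\perp U_r$ makes the tails in (6.2) uniformly small. Thus (6.2) converges to $D_L/\kappa_0$, and Lemma 4.3 gives the first claim.

The energy identity for (1.4) implies $\|\nabla H\|_{L^2}\le\|f\nabla U\|_{L^2}$. Hence $D_L\ge0$, with equality only if $\nabla H=f\nabla U$. In that case (1.4) would give $\partial_sH=0$, so $H=0$ and $f=0$. ∎

## 7. Proof of the Corrector Theorem

We construct the first corrector explicitly and obtain the rest from the Parametrix Theorem. The deterministic remainder is then identified by Liouville's theorem, which spares us the computation of the drift.

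**The first corrector.** Set

$$u_*=\chi^r+h-\chi^\perp\cdot\partial^\perp g .$$

This polynomial is isotropic and slow. By Theorem 4.1 and Lemmas 4.2, 5.2 and 5.3,

$$\begin{aligned}
X^r&\equiv Z^r-Z^\perp\cdot\partial^\perp\alpha,&\mathcal L\chi^r&\equiv-Z^r,\\
\mathcal Lh&\equiv\mathcal L_0h+Z^\perp\cdot\partial^\perp h,&-\mathcal L(\chi^\perp\cdot\partial^\perp g)&\equiv Z^\perp\cdot\partial^\perp g-\kappa\Delta^\perp g .
\end{aligned}$$

Adding these relations and using (6.1), we find

$$X^r+\mathcal Lu_*\equiv0. \tag{7.1}$$

We also claim that

$$\mathbb E[JX^ru_*]-\nu\in S^{-5/2}. \tag{7.2}$$

Since $u_*\in S^{-1/2}_{1/2}$, we may replace $JX^r$ by $Z^r-Z^\perp\cdot\partial^\perp\alpha$. Terms which are odd in $\xi$ have mean zero. There remains

$$\mathbb E[Z^r\chi^r]-\mathbb E[(Z^\perp\cdot\partial^\perp\alpha)h]+\mathbb E[(Z^\perp\cdot\partial^\perp\alpha)(\chi^\perp\cdot\partial^\perp g)].$$

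The first term is $\kappa_\parallel$. The kernel of a slow linear polynomial has $L^1$ norm $O(r^{-1+\epsilon})$, by the Cauchy–Schwarz inequality. Since $Z=O_2(r^{-1})$, the second term lies in $S^{-3}$. In the third term $\partial^\perp\alpha$ and $\partial^\perp g$ are slow, so by Lemmas 4.2 and 3.2 it equals $\kappa\,\mathbb E[\partial^\perp\alpha\cdot\partial^\perp g]$ modulo $S^{-5/2}$. This proves (7.2).

**The full corrector.** Take $r_0$ so large that $r^2\nu\ge D/2$. Define $\varphi$ by

$$r^2\nu(r)\,\varphi'(r)=d\,D\,r^{d-1},\qquad\varphi(r_0)=0. \tag{7.3}$$

Then $\varphi\in S^d$, and $\varphi\sim r^d$ by Proposition 6.1. By (7.1),

$$\mathcal L(\varphi+\varphi'u_*)=\varphi'(X^r+\mathcal Lu_*)+\varphi''X^ru_*\in\mathcal E^{d-3}.$$

The Parametrix Theorem gives an isotropic $\tilde u\in S_1^{d-5/2}$ and a radial function $c$ such that $u=\varphi'u_*+\tilde u\in S^{d-1}$ satisfies

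$$\mathcal L(\varphi+u)-c\in\mathcal E^{d-5}\subset S^{d-5}. \tag{7.4}$$

Since $JX^r\in S^{-1}_{-1}$, we have $\mathbb E[JX^r\tilde u]\in S^{d-7/2}$. Together with (7.2) this gives

$$\mathbb E[JX^ru]-\nu\varphi'\in S^{d-7/2}. \tag{7.5}$$

**Identification of $c$.** The flow (1.1) preserves $dq\,dp=J\,dq\,dP$. Hence on $\mathcal R$,

$$\partial_tJ+\nabla\cdot\big(J(V+w^{\rm ex})\big)+\operatorname{div}_P(JX^{\rm ex})=0 .$$

Let $Q$ be the same expression with $w,X$ in place of $w^{\rm ex},X^{\rm ex}$. By (3.6) and the smallness of the complement of $\mathcal R$, we have $\|Q\|_{L^2}\lesssim r^{-5+\epsilon}$.

Put $G=\varphi+u$. The kernels of $J$ and $w$ vanish near $s_j=0$, so (3.3) gives

$$\mathbb E[J\mathcal LG]=\operatorname{div}_P\mathbb E[JXG]-\mathbb E[QG].$$

Since $\int ff'=0$, the Gaussian vectors $(a,M)$ and $\nabla a$ are independent. The vector $JX$ is linear in $\nabla a$, with coefficients depending on $(a,M)$. Hence $\mathbb E[JX]=0$. By isotropy, $\mathbb E[JXG]=n\,\mathbb E[JX^ru]$. Using (7.3), (7.4) and (7.5), we obtain

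$$c\;\mathbb EJ=r^{-2}\partial_r\big(r^2\,\mathbb E[JX^ru]\big)+O(r^{d-5+\epsilon})=d(d-1)D\,r^{d-4}+O(r^{d-9/2+\epsilon}).$$

As $\mathbb EJ\to1$, the theorem follows. ∎

## 8. Proofs of the results of section 2

### 8.1. Invariance and causality

We prove Lemma 2.1. Let $F\ge0$, let $\varrho$ be a probability density on $\mathbb R^3$, and let $(q_t,p_t)$ solve (1.1) with data $(q_0,p_0)$. Consider

$$\mathbb E\int F(p_t,\tau_{t,q_t}\xi)\,\varrho(q_t)\,dq_0\,dp_0 .$$

By Liouville's theorem and stationarity this equals $\int F\,d\mathfrak m$. If we first take $\tau_{0,q_0}\xi$ as the new noise and then integrate in $q_0$, it equals $\int F\circ\Phi_t\,d\mathfrak m$. So $\mathfrak m$ is invariant.

In the past cone $t\le-|x|$ we have $t-\omega\cdot x\le0$. There, both the field and $(\tau_{t,x}\xi)|_{s>0}$ depend only on $\xi|_{s>0}$. Hence $\Phi_{-t}$ is measurable from $\mathcal F$ to $\mathcal F$ for $t\ge0$, and $\mathcal F_t$ is increasing.

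Since $\rho$ is $\mathcal F_0$-measurable and $\mathfrak m$ is invariant, $\mathbb E[F(z_t)|\mathcal F_t]=\mathbb E[F|\mathcal F](z_t)$ for $t\ge0$. The same holds for $\dot F$. The lemma follows by conditioning the identity

$$F(z_{t_2})-F(z_{t_1})=\int_{t_1}^{t_2}\dot F(z_t)\,dt$$

on $\mathcal F_{t_1}$. ∎

### 8.2. Proof of the Martingale Theorem

We first invert the change of momentum. Set

$$\ell(\xi)=1+\sup_{r\ge1}\,r^{-1/10}\big(|a|+|N|+r|M'|\big).$$

The three polynomials lie in $S^0$. Applying the Sobolev inequality on unit balls in $P$ and summing, we see that $\ell$ has all moments. In the same way, the Lipschitz constant of $\ell(\tau_{t,x}\xi)$ on $|t|,|x|\le1$ has all moments.

Call $P$ *good* if $r\ge C_0\ell^{10}$, where $C_0\ge r_0$ is a large constant. At good points $|a|,|N|\le r^{1/5}$ and $|M'|\le r^{-4/5}$. So $\mathcal R$ holds and $\frac12\le J\le2$.

The map $P\mapsto P+a(P)$ is injective on good points. Indeed, suppose $P$ and $P'$ have the same image. Then $|P-P'|\lesssim r^{1/5}$. By (3.5), the average of $M$ over the segment joining them is

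$$\bar M=n\otimes y+O(r^{-3/5}),\qquad y\perp n,\quad|y|\lesssim r^{1/5}.$$

Hence $|\bar M^2|\lesssim r^{-2/5}$. Since $P-P'=-\bar M(P-P')=\bar M^2(P-P')$, we get $P=P'$.

If $|p|\ge4C_0\ell^{10}$, then $P\mapsto p-a(P)$ maps the ball $|P-p|\le|p|/4$ into itself. By Brouwer's theorem $p$ has a preimage with $r\ge3C_0\ell^{10}$.

Let $\zeta$ be a smooth function of $r/(C_0\ell^{10})$, equal to $0$ when this ratio is at most $2$ and to $1$ when it is at least $3$. We regard $P$ and $\zeta$ as $\mathcal F$-measurable functions of $(p,\xi)$, with $\zeta=0$ if $p$ has no good preimage. Then

$$\{\zeta\ne1\}\subset\{|p|\le4C_0\ell^{10}\}.$$

We shall use two consequences of Chebyshev's inequality and of $dp=J\,dP$.

(a) Suppose all moments of $F(P,\xi)$, on the good set, grow at most polynomially in $r$. Then $F\,1_{r\le3C_0\ell^{10}}$ is negligible. So is $(1+|p|)^C\,1_{\zeta\ne1}$.

(b) Suppose $\|F(P)\|_{L^k}\lesssim r^{m+\epsilon}$ on the good set, for all $k$ and $\epsilon$. Then $|F|\le r^{m+1/2}+e$ there, with $e$ negligible.

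Take $G=\varphi+u$ from the Corrector Theorem, with $d=4j$. Extend its kernels smoothly to $s_j<0$, with support in $s_j\ge-1$, by a fixed linear extension operator. This gives a polynomial $\bar G$ in the whole noise, and $\bar G(P,\tau_{t,x}\xi)$ is smooth in $(P,t,x)$. Conditioning on $\mathcal F$ restricts the kernels to $s_j>0$. It therefore sends $\bar G$ and its first derivatives to $G,\ \partial_tG,\ \nabla G,\ \partial_PG$.

The function $F=\zeta\bar G$ is locally Lipschitz along orbits, and

$$\dot F=\dot\zeta\,\bar G+\zeta\big(\partial_t+(V+w^{\rm ex})\cdot\nabla+X^{\rm ex}\cdot\partial_P\big)\bar G .$$

The first term is negligible by (a). By (b), $F$ and $\dot F$ are bounded by a power of $1+|p|$ plus a negligible function. All moments of $p(t)$ are locally bounded, since $|\dot\gamma|\le|E|$ and $|q(t)|\le t$. Thus Lemma 2.1 applies.

We have $\mathcal G_j:=\mathbb E[F|\mathcal F]=\zeta G$. By (3.6) and (b), $\mathcal H_j:=\mathbb E[\dot F|\mathcal F]$ equals $\zeta\,(c(r)+O(r^{d-9/2}))$ up to a negligible function. Since $|p-P|\le r^{1/5}$, the asymptotics of $\varphi$ and $c$ give

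$$\mathcal G_j\simeq|p|^d,\qquad\mathcal H_j\simeq d(d-1)D\,|p|^{d-4}.\qquad∎$$

### 8.3. Proof of Theorem 2.2

Let $\psi\in L^2(\mathfrak m)$ be invariant. We combine a version of Hopf's argument with a controllability argument. By the Cameron–Martin theorem, the shift $\xi\mapsto\xi+\eta$ preserves null sets for every smooth compactly supported $\eta$.

**Step 1.** *If $\eta$ is supported in $\{s<0\}$ or in $\{s>L\}$, then $\psi(p,\xi+\eta)=\psi(p,\xi)$ almost everywhere.*

Suppose the support lies in $\{s>L\}$. Then $\xi$ and $\xi+\eta$ give the same forward trajectory. Let $F$ be bounded, compactly supported in $p$, and dependent on $\xi$ only through a bounded interval of $s$. While $p(t)$ lies in the support of $F$, all the phases

$$\sigma_\omega(t)=t-\omega\cdot q(t)$$

increase at a rate bounded below. Hence the values of $F$ along the two orbits differ only on a set of times of bounded measure.

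By the mean ergodic theorem, the projection of $F$ onto the invariant functions is therefore unchanged by the shift. Such $F$ are dense in $L^2(\mathfrak m)$, so the claim follows. For the support $\{s<0\}$, use backward orbits.

**Step 2.** *Vector fields which annihilate $\psi$.*

Put $\psi^t_\xi(q,p)=\psi(p,\tau_{t,q}\xi)$. Let $\Psi^t_\xi$ be the flow of (1.1) on $\mathbb R^6$ from time $0$ to time $t$. Invariance says that $\psi_\xi^t\circ\Psi^t_\xi=\psi^0_\xi$ almost everywhere.

Choose a countable $\mathbb Q$-vector space $\mathcal N\subset C_c^\infty(\{s<-1\})$ such that, for every open $O\subset\{s<-1\}$, its elements supported in $O$ are dense in $C_c^\infty(O)$. By Fubini's theorem, for almost every $\xi$ the invariance and Step 1 hold almost everywhere in $(q,p)$, for all integer times, all noises in $\xi+\mathcal N$ and all shifts in $\mathcal N$. Fix such a $\xi$, for which also $\psi^0_\xi\in L^2(\{|q|<1\}\times\mathbb R^3)$. Fix $z=(q_0,p_0)$ with $|q_0|<1$.

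Let $\eta_0\in\mathcal N$ and consider the trajectory from $z$ in the field of $\xi+\eta_0$. Since

$$\dot\sigma_\omega+\dot\sigma_{\omega'}\ge2-|\omega+\omega'|,$$

we have $\sigma_\omega\to\infty$ for all $\omega$ with at most one exception. By monotonicity the divergence is uniform on compact sets avoiding the exception.

Let $\eta\in\mathcal N$ vanish near the exceptional direction. For a large integer $t$, the function $\tau_{t,q(t)}\eta$ is supported in $\{s>L\}$, while $\tau_{0,q_0}\eta$ is supported in $\{s<0\}$. Both conditions are open. Applying Step 1 at both ends, we find that near $z$ the function $\psi^0_\xi=\psi^0_{\xi+\eta_0}$ is invariant under

$$(\Psi^t_{\xi+\eta_0})^{-1}\circ\Psi^t_{\xi+\eta_0+\varepsilon\eta}$$

for small rational $\varepsilon$.

Let $A^\eta$ be the potential (1.2) with $\eta$ in place of $\xi$. The first variation of the Hamiltonian is $-v\cdot A^\eta$. Differentiating in $\varepsilon$, we conclude that near $z$ the distribution $\psi^0_\xi$ is annihilated by the Hamiltonian vector field of

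$$\mathcal A_{\eta_0,\eta}=\int_0^tA^\eta(t',q(t'))\cdot\dot q(t')\,dt',$$

viewed as a function of the initial data. The symplectic form at time zero does not depend on $\eta_0$ or $\eta$.

It suffices to show that the differentials $d\mathcal A_{\eta_0,\eta}$ span the cotangent space at every such $z$. For then $\psi^0_\xi$ is constant on $\{|q|<1\}\times\mathbb R^3$, and hence zero. Suppose instead that a nonzero tangent vector at $z$ is annihilated by all these differentials, and denote differentiation along it by $\delta$.

**Step 3.** *The variation is insensitive to late plane waves.*

Let $Q_\omega(\sigma)$ be the value of $\Pi_\omega q$ at the time when $\sigma_\omega=\sigma$. Then

$$\mathcal A_{\eta_0,\eta}=-\iiint f'(s+\sigma)\,\eta(s,\omega)\cdot Q_\omega(\sigma)\,d\sigma\,ds\,d\omega .$$

Hence, for all nonexceptional $\omega$,

$$\int f'(s+\sigma)\,\delta Q_\omega(\sigma)\,d\sigma=0\qquad(s<-1). \tag{8.1}$$

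From now on a tilde marks the quantities belonging to $\xi+\eta_0$, and unmarked quantities belong to $\xi$. Fix an open cap $\mathcal C\subset S^2$ whose closure avoids the exceptional direction for $\xi$. Fix $t_1$ with $\sigma_\omega(t_1)>L+1$ on $\mathcal C$, and put $\sigma_*=2t_1+1$.

If $\eta_0$ is supported in $\{s<-\sigma_*\}$, it does not affect trajectories from $|q_0|<1$ before time $t_1$. For $\omega\in\mathcal C$ the difference $\delta\tilde Q_\omega-\delta Q_\omega$ then vanishes for $\sigma\le L+1$. Extended by zero, it satisfies (8.1) for all real $s$.

Titchmarsh's theorem states that, for distributions with supports bounded on the left, the left endpoints of the supports add under convolution. So the difference vanishes. By continuity in $\omega$,

$$\delta\tilde Q_\omega(\tilde\sigma_\omega(t))=\delta Q_\omega(\tilde\sigma_\omega(t))\qquad(\omega\in\mathcal C,\ t\ge t_1). \tag{8.2}$$

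This identity passes to locally smooth limits of the potentials $A^{\eta_0}$. These limits include every plane wave $F(t-\omega_0\cdot x)\,e$ with $e\perp\omega_0$ and $F\in C_c^\infty((\sigma_*+L,\infty))$. To see this, concentrate $\eta_0$ at $\omega_0$ and use the Hahn–Banach theorem. A compactly supported distribution which annihilates $f(s+\cdot)$ for all $s<-\sigma_*$ is supported in $\sigma\le\sigma_*+L$, again by Titchmarsh's theorem, and so it annihilates $F$.

**Step 4.** *A short pulse gives a contradiction.*

Take $\omega_0\in\mathcal C$ and a unit vector $e\perp\omega_0$. Use $\sigma=\sigma_{\omega_0}$ as the independent variable, and let $\mathbf j=\delta q$ at fixed $\sigma$. Then $\delta t=\omega_0\cdot\mathbf j$, and at the corresponding point of the trajectory

$$\delta Q_\omega=\Pi_\omega\Big(\mathbf j-\frac{(\omega_0-\omega)\cdot\mathbf j}{1-\omega\cdot v}\,v\Big). \tag{8.3}$$

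If $\mathbf j$ vanished on an interval, then $\delta q$ and $\delta p$ would vanish at fixed $t$, and our tangent vector would be zero. So $\mathbf j(\sigma_1)\ne0$ for some $\sigma_1>\sigma_*+L$.

Choose profiles $0\le F\le1$ with $F(\sigma_1)=1$ and supports shrinking to $\sigma_1$. A plane wave alone conserves $\Pi_{\omega_0}p+F(\sigma)e$ and $\gamma-\omega_0\cdot p$. Therefore, in the presence of both fields, the variables

$$t,\qquad\Pi_{\omega_0}q,\qquad\Pi_{\omega_0}p+F(\sigma)e,\qquad\gamma-\omega_0\cdot p$$

satisfy a smooth system in $\sigma$ which contains $F$ but not $F'$. By Gronwall's inequality, they converge to their unperturbed values, together with their derivatives in the initial data.

At $\sigma=\sigma_1$ it follows that $(\tilde t,\tilde q,\tilde{\mathbf j})\to(t,q,\mathbf j)$, whereas $\Pi_{\omega_0}\tilde p\to\Pi_{\omega_0}p-e$. Thus $\tilde v$ tends to some $v^*\ne v$. Now (8.2) and (8.3) give

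$$\big((\omega_0-\omega)\cdot\mathbf j\big)\ \Pi_\omega\Big(\frac{v^*}{1-\omega\cdot v^*}-\frac v{1-\omega\cdot v}\Big)=0\qquad(\omega\in\mathcal C).$$

Choose $\omega\in\mathcal C$ outside the span of $v$ and $v^*$, with $(\omega_0-\omega)\cdot\mathbf j\ne0$. Then the two fractions are equal. The map $v\mapsto v/(1-\omega\cdot v)$ is injective, so $v=v^*$. This contradiction proves Theorem 2.2, and completes the proof of the Main Theorem. ∎

## References

[ADLP] B. Aguer, S. De Bièvre, P. Lafitte, P. E. Parris, *Classical motion in force fields with short range correlations*, J. Stat. Phys. 138 (2010); arXiv:0906.4676.

[A] D. Aldous, *Stopping times and tightness. II*, Ann. Probab. 17 (1989), 586–595.

[CGT] G. Cannizzaro, M. Gubinelli, F. Toninelli, *Gaussian fluctuations for the stochastic Burgers equation in dimension $d\ge2$*, Comm. Math. Phys. 405 (2024).

[De] R. L. Dewar, *Oscillation center quasilinear theory*, Phys. Fluids 16 (1973).

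[DK] D. Dolgopyat, L. Koralov, *Motion in a random force field*, Nonlinearity 22 (2009); arXiv:0903.0425.

[Du] T. H. Dupree, *A perturbation theory for strong plasma turbulence*, Phys. Fluids 9 (1966).

[EH] A. Einstein, L. Hopf, *Statistische Untersuchung der Bewegung eines Resonators in einem Strahlungsfeld*, Ann. Phys. 33 (1910), 1105–1115.

[IK] A. F. Illarionov, D. A. Kompaneets, *Induced Compton scattering by relativistic electrons*, Sov. Phys. JETP 44 (1976), 930.

[JP] V. Jakšić, C.-A. Pillet, *Ergodic properties of classical dissipative systems I*, Acta Math. 181 (1998).

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[KP] H. Kesten, G. Papanicolaou, *A limit theorem for stochastic acceleration*, Comm. Math. Phys. 78 (1980), 19–63.

[KLO] T. Komorowski, C. Landim, S. Olla, *Fluctuations in Markov Processes*, Springer, 2012.

[KR] T. Komorowski, L. Ryzhik, *Diffusion in a weakly random Hamiltonian flow*, Comm. Math. Phys. 263 (2006).

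[M] A. B. Migdal, *Bremsstrahlung and pair production in condensed media at high energies*, Phys. Rev. 103 (1956), 1811–1820.

[PSV] G. Papanicolaou, D. Stroock, S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III, 1977.

[SS] S. Yu. Sazonov, R. A. Sunyaev, *Heating of gas inside radio sources to mildly relativistic temperatures via induced Compton scattering*, arXiv:astro-ph/0103248.

[SD] É. Soret, S. De Bièvre, *Stochastic acceleration in a random time-dependent potential*, Stochastic Process. Appl. 125 (2015); arXiv:1409.2098.

[Z] Ya. B. Zel'dovich, *Interaction of free electrons with electromagnetic radiation*, Usp. Fiz. Nauk 115 (1975), 161–197.
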